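\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Capacity Theorem for Vector Gaussian
Interference Channels with Generally Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shang and Poor gave conditions under which Gaussian inputs and joint decoding
achieve the sum-rate capacity, or a boundary point of the capacity region, of a
vector Gaussian interference channel. A short, self-contained proof of both
results is given. It rests on the observation that the strong interference
inequality can fail by at most a linear function of the input covariance
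matrix. The converse is then a weighted sum of four affine inequalities. One of
the original hypotheses is shown to be redundant, and the others are reduced to
one linear matrix inequality per user.
\end{abstract}

\section{Introduction}

The two-user multiple-input multiple-output (MIMO) Gaussian interference
channel (IC) has outputs
\begin{equation}
y_1=H_1x_1+F_2x_2+z_1,\qquad y_2=H_2x_2+F_1x_1+z_2,
\label{eq:model}
\end{equation}
where $H_i$ and $F_i$ are known real matrices and $z_i\sim\mathcal N(0,\Id)$ is
independent over time. The input sequence of user $i$ obeys
$\sum_{t=1}^n\mathbb E\|x_{it}\|^2\le nP_i$, with $P_i>0$. The two messages are
independent and uniform, and receiver $i$ wants only message $i$. The capacity
region is the closure of the set of rate pairs attainable with vanishing
average error probability.

This region is unknown in general; see \cite{SC} for a survey. Under strong
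interference it is achieved by decoding the signal and the interference
jointly. This was shown for scalar Gaussian ICs in \cite{HK,Sato}, for discrete
memoryless ICs in \cite{CE}, for single-input multiple-output (SIMO) ICs in
\cite{VJ}, and for MIMO ICs with $H_i=A_iF_i$ and $A_iA_i^T\preceq\Id$ in
\cite{SCKP}. In all these cases
\begin{equation}
I(x_i^n;y_i^n|x_j^n)\le I(x_i^n;y_j^n|x_j^n),\qquad j\ne i,
\label{eq:strong}
\end{equation}
for all independent inputs. Inequality (\ref{eq:strong}) fails as soon as a
transmitter has one direction in which its own receiver has the larger gain.

Shang and Poor \cite{SP} showed that joint decoding can remain optimal when
(\ref{eq:strong}) fails, and called this situation \emph{generally strong
interference}. Their main result \cite[Theorems 1 and 2]{SP} is a sufficient
condition in terms of the Karush--Kuhn--Tucker (KKT) multipliers of the joint
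decoding region. Their proof, the only one known to us, follows a method used
for noisy interference in \cite{AV,SPnoisy}. It has four stages.
\begin{enumerate}
\item A genie-aided outer bound is single-letterized by the conditional maximum
entropy lemma of \cite{SCKP}, and rewritten by block matrix inversion.
\item The bound is shown to be concave in the input covariance matrices, by a
lemma of the companion paper \cite{SPnoisy}.
\item Its gradient is computed and simplified with the Woodbury identity.
\item The KKT conditions of the outer bound are matched with those of the inner
bound, in cases that depend on which multipliers vanish.
\end{enumerate}

In this paper we prove the same result without any of these stages. The main
point is that (\ref{eq:strong}) becomes true for every input once a term
$n\tr(O_iS_i)$ is added to its right side. Here $S_i$ is the average covariance
matrix of the code and $O_i$ is a matrix that appears in \cite{SP}. In the
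weighted sum rate, this term allows a gain of at most $\beta_j\tr(O_iS_i)$,
where $\beta_j$ is the multiplier of the sum-rate constraint at receiver $j$.
The KKT conditions show that the same code incurs a loss of at least
$\tr(K_iS_i)$, where $K_i$ is the multiplier of the constraint $S_i\succeq0$.
The condition of Shang and Poor is $K_i\succeq\beta_jO_i$, so the gain never
exceeds the loss.

The tools are classical. We use Fano's inequality and the chain rule as in the
strong interference converse \cite{CE}, and we bound mutual information with a
fixed output density, as in the duality method \cite{LM}. The noise coupling in
Lemma~\ref{lem:compare} is that of the genie in \cite{SP}. The extra
observation in that lemma, which vanishes on the optimal signal space, is in
the spirit of channel enhancement \cite{WSS,LS}. Our contribution is to bound
the information in this observation by its energy, which makes the whole
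converse affine.

Section II contains the proof. Section III eliminates the auxiliary matrices
from the hypothesis, Section IV gives two examples, and Section V concludes.
We use the following notation.
\begin{itemize}
\item Throughout, $\{i,j\}=\{1,2\}$. Logarithms are natural.
\item $\Id$ is an identity matrix, $|M|$ is the determinant of $M$, and
$M\succeq N$ means that $M-N$ is positive semi-definite.
\item A matrix acts on a sequence $x^n$ of vectors letter by letter. The
\emph{average covariance} of $x^n$ is $\frac1n\sum_{t=1}^n\Cov(x_t)$.
\item $z^n$ and $w^n$ are independent sequences of independent and identically
distributed (i.i.d.) $\mathcal N(0,\Id)$ vectors. They are independent of the
inputs and have whatever dimension the formula requires.
\end{itemize}

\section{MIMO ICs}

We first recall the inner bound and its multipliers, in terms of which the
theorem is stated. We then prove two inequalities and deduce the theorem.

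\subsection{Inner bound}

Call $(S_1,S_2)$ \emph{feasible} if $S_i\succeq0$ and $\tr(S_i)\le P_i$ for
$i=1,2$, and put
\[
g_i=\tfrac12\log\left|\Id+H_iS_iH_i^T\right|,\qquad
g_{si}=\tfrac12\log\left|\Id+H_iS_iH_i^T+F_jS_jF_j^T\right|.
\]

\begin{lemma}\label{lem:inner}
Let $(S_1,S_2)$ be feasible and $R_1,R_2\ge0$. Suppose that
\[
R_i\le g_i\quad\text{and}\quad R_1+R_2\le g_{si}
\]
for each $i$ with $R_i>0$. Then $(R_1,R_2)$ is in the capacity region, and is
achieved by inputs $x_i\sim\mathcal N(0,S_i)$ and joint decoding. If $F_j=0$,
the inequality involving $g_{si}$ may be omitted.
\end{lemma}

This is the standard nonunique decoding bound \cite[Ch.~6]{EK}, also derived in
\cite{SP}. The Appendix contains a proof.

The largest sum rate of this scheme is found from the problem
\begin{equation}
\max\ R_1+R_2\quad\text{subject to}\quad
R_1+R_2\le\min\{g_1+g_2,\ g_{s1},\ g_{s2}\},
\label{eq:Psum}
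\end{equation}
and, for a given $R_2=r\in[0,\max g_2]$, the boundary problem is
\begin{equation}
\max\ R_1\quad\text{subject to}\quad
R_1\le g_1,\quad r\le g_2,\quad R_1+r\le\min\{g_{s1},g_{s2}\}.
\label{eq:Pbd}
\end{equation}
Both maxima are taken over feasible $(S_1,S_2)$. Let $(S_1^*,S_2^*)$ be a
maximizer of either problem, let $g_i^*$ and $g_{si}^*$ be the values at this
point, and write
\[
U_i=\Id+H_iS_i^*H_i^T,\qquad V_i=U_i+F_jS_j^*F_j^T .
\]
We attach a rate pair $(R_1^*,R_2^*)$ to the maximizer. For (\ref{eq:Psum}), it
is any splitting of the maximum as $R_1^*+R_2^*$ with $0\le R_i^*\le g_i^*$.
For (\ref{eq:Pbd}), $R_1^*$ is the maximum and $R_2^*=r$.

The KKT conditions of the two problems then take the same form. The multipliers
are scalars $\alpha_i,\beta_i,\nu_i\ge0$ and matrices $K_i\succeq0$ such that,
for $i=1,2$,
\begin{subequations}\label{eq:KKT}
\begin{align}
&\alpha_1+\beta_1+\beta_2=1,\label{eq:norm}\\
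&\nu_i\Id-K_i=\frac{\alpha_i}2H_i^TU_i^{-1}H_i
 +\frac{\beta_i}2H_i^TV_i^{-1}H_i
 +\frac{\beta_j}2F_i^TV_j^{-1}F_i,\label{eq:stat}\\
&\alpha_i(R_i^*-g_i^*)=0,\qquad
 \beta_i(R_1^*+R_2^*-g_{si}^*)=0,\label{eq:slackR}\\
&\nu_i(\tr(S_i^*)-P_i)=0,\qquad \tr(K_iS_i^*)=0.\label{eq:slackS}
\end{align}
\end{subequations}
For problem (\ref{eq:Psum}) one also has
$\alpha_1=\alpha_2$.\footnote{These are the multipliers of
\cite[Lemmas 4 and 5]{SP}. For problem (\ref{eq:Psum}), our
$\alpha_1=\alpha_2$, $\beta_i$, $\nu_i$, $K_i$ are called $\gamma$,
$\lambda_i$, $\eta_i$, $W_i$ there. We do not require the multiplier of an
active constraint to be strictly positive.}

\subsection{Upper bounds on mutual information}

In both lemmas below, $x^n$ is an arbitrary random sequence with finite average
covariance $S$.

\begin{lemma}\label{lem:affine}
For any matrix $G$ and any $Q\succeq0$, with $\Sigma=\Id+GQG^T$,
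\[
\frac1nI(x^n;Gx^n+z^n)\le
\frac12\log|\Sigma|+\frac12\tr\left(G^T\Sigma^{-1}G\,(S-Q)\right).
\]
\end{lemma}

\begin{IEEEproof}
Subtracting the mean of $x^n$ changes neither side, so let the mean be zero.
Put $y^n=Gx^n+z^n$, and let $q$ be the i.i.d.\ $\mathcal N(0,\Sigma)$ density.
Since relative entropy is nonnegative, $h(y^n)\le-\mathbb E\log q(y^n)$. Hence
\[
h(y^n)-h(z^n)\le\frac n2\log|\Sigma|
+\frac n2\tr\left(\Sigma^{-1}(\Id+GSG^T)-\Id\right).
\]
Now substitute $\Id+GSG^T=\Sigma+G(S-Q)G^T$.
\end{IEEEproof}

\begin{lemma}\label{lem:compare}
If $H=AF+BC$ and $AA^T+BB^T=\Id$, then
\[
I(x^n;Hx^n+z^n)\le I(x^n;Fx^n+z^n)+\frac n2\tr(C^TCS).
\]
\end{lemma}

\begin{IEEEproof}
Let $u^n=Fx^n+z^n$ and $v^n=Cx^n+w^n$. Then
$Au^n+Bv^n=Hx^n+(Az^n+Bw^n)$, and the noise in parentheses is i.i.d.\
$\mathcal N(0,\Id)$. By data processing, and because $u^n$ and $v^n$ are
independent given $x^n$,
\[
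I(x^n;Hx^n+z^n)\le I(x^n;u^n,v^n)\le I(x^n;u^n)+I(x^n;v^n).
\]
Lemma~\ref{lem:affine} with $G=C$ and $Q=0$ gives
$I(x^n;v^n)\le\frac n2\tr(C^TCS)$.
\end{IEEEproof}

\subsection{Sum-rate capacity and boundary points}

For a matrix $A_i$ with $A_iA_i^T\preceq\Id$, define $B_i$, $C_i$ and $O_i$ by
\begin{equation}
B_i=(\Id-A_iA_i^T)^{1/2},\qquad H_i=A_iF_i+B_iC_i,\qquad
O_i=\tfrac12C_i^TC_i .
\label{eq:O}
\end{equation}
When $B_i$ is invertible, this gives the matrix of \cite{SP},
\[
O_i=\tfrac12(H_i-A_iF_i)^T(\Id-A_iA_i^T)^{-1}(H_i-A_iF_i).
\]
When $B_i$ is singular, $O_i$ is defined provided that (\ref{eq:O}) has a
solution $C_i$, and any solution may be used. In particular, we may take
$O_i=0$ whenever $H_i=A_iF_i$, as is done in \cite{SP}.

\begin{theorem}\label{thm:main}
Let $(S_1^*,S_2^*)$ be a maximizer of (\ref{eq:Psum}) or (\ref{eq:Pbd}), with
multipliers satisfying (\ref{eq:KKT}). Suppose that for each $j$ with
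$\beta_j>0$ there is a matrix $A_i$ such that
\begin{equation}
A_iA_i^T\preceq\Id\quad\text{and}\quad K_i\succeq\beta_jO_i .
\label{eq:cond}
\end{equation}
Then every $(R_1,R_2)$ in the capacity region satisfies
\begin{equation}
R_1+\mu R_2\le R_1^*+\mu R_2^*,\qquad \mu=\alpha_2+\beta_1+\beta_2,
\label{eq:line}
\end{equation}
and $(R_1^*,R_2^*)$ is achieved by inputs $x_i\sim\mathcal N(0,S_i^*)$ and
joint decoding. In particular:
\begin{enumerate}
\item for problem (\ref{eq:Psum}), the maximum is the sum-rate capacity;
\item for problem (\ref{eq:Pbd}), the pair $(R_1^*,r)$ is on the boundary of
the capacity region, and $R_1^*$ is the largest rate of user 1 when $R_2\ge r$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Take a sequence of codes with rates $(R_1,R_2)$ and vanishing error
probability. At block length $n$, let $S_i$ be the average covariance of
$x_i^n$, so that $\tr(S_i)\le P_i$, and put $\Delta_i=S_i-S_i^*$. By Fano's
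inequality and the independence of the inputs,
\begin{equation}
n(R_i-\epsilon_n)\le I(x_i^n;y_i^n)\le I(x_i^n;y_i^n|x_j^n)
=I(x_i^n;H_ix_i^n+z^n),
\label{eq:fano}
\end{equation}
where $\epsilon_n\to0$. Lemma~\ref{lem:affine} with $G=H_i$ and $Q=S_i^*$
therefore gives
\begin{equation}
R_i-\epsilon_n\le g_i^*+\tfrac12\tr(H_i^TU_i^{-1}H_i\Delta_i).
\label{eq:single}
\end{equation}

If $\beta_j>0$, then (\ref{eq:fano}), Lemma~\ref{lem:compare} applied to
(\ref{eq:O}), and the chain rule give
\begin{align*}
n(R_1+R_2-2\epsilon_n)
&\le I(x_j^n;y_j^n)+I(x_i^n;H_ix_i^n+z^n)\\
&\le I(x_j^n;y_j^n)+I(x_i^n;F_ix_i^n+z^n)+n\tr(O_iS_i)\\
&= I(x_1^n,x_2^n;y_j^n)+n\tr(O_iS_i),
\end{align*}
because $I(x_i^n;F_ix_i^n+z^n)=I(x_i^n;y_j^n|x_j^n)$. The stacked input
$(x_j^n,x_i^n)$ has average covariance $\diag(S_j,S_i)$. So
Lemma~\ref{lem:affine} with $G=[H_j\ \ F_i]$ and $Q=\diag(S_j^*,S_i^*)$ gives
\begin{equation}
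R_1+R_2-2\epsilon_n\le g_{sj}^*
+\tfrac12\tr(H_j^TV_j^{-1}H_j\Delta_j)
+\tfrac12\tr(F_i^TV_j^{-1}F_i\Delta_i)+\tr(O_iS_i).
\label{eq:sum}
\end{equation}

Add the inequalities (\ref{eq:single}) with weights $\alpha_i$ and the
inequalities (\ref{eq:sum}) with weights $\beta_j$, reading $\beta_jO_i$ as $0$
when $\beta_j=0$. By (\ref{eq:norm}) and (\ref{eq:slackR}), the constant terms
add up to $R_1^*+\mu R_2^*$. By (\ref{eq:stat}), the coefficient of $\Delta_i$
is $\nu_i\Id-K_i$. Thus
\begin{align*}
&R_1+\mu R_2-(R_1^*+\mu R_2^*)-(1+\mu)\epsilon_n\\
&\qquad\le\sum_{i=1}^2
 \Big[\tr\big((\nu_i\Id-K_i)\Delta_i\big)+\beta_j\tr(O_iS_i)\Big]\\
&\qquad\overset{(a)}=\sum_{i=1}^2
 \Big[\nu_i\big(\tr(S_i)-P_i\big)-\tr\big((K_i-\beta_jO_i)S_i\big)\Big]
 \overset{(b)}\le0,
\end{align*}
where (a) is by (\ref{eq:slackS}), and (b) holds because $\tr(S_i)\le P_i$ and
both $K_i-\beta_jO_i$ and $S_i$ are positive semi-definite. Letting
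$n\to\infty$ and taking the closure proves (\ref{eq:line}).

For problem (\ref{eq:Psum}), Lemma~\ref{lem:inner} achieves $(R_1^*,R_2^*)$,
and $\alpha_1=\alpha_2$ gives $\mu=1$. This proves 1). For problem
(\ref{eq:Pbd}), the pair $(0,r)$ is achievable with user 1 silent, so
(\ref{eq:line}) shows that $R_1^*\ge0$. Lemma~\ref{lem:inner} then achieves
$(R_1^*,r)$, and 2) follows from (\ref{eq:line}) since $\mu\ge0$.
\end{IEEEproof}

\begin{remark}
Parts 1) and 2) are Theorems 1 and 2 of \cite{SP}. Those theorems also assume
\begin{equation}
S_i^*H_i^T=S_i^*F_i^TA_i^T
\label{eq:markov}
\end{equation}
whenever $\beta_j>0$. The proof above does not use (\ref{eq:markov}), and
Proposition~\ref{prop:lmi} shows that it follows from the other hypotheses.
\end{remark}

\begin{remark}\label{rem:cert}
The derivation of (\ref{eq:line}) uses only (\ref{eq:KKT}) and
(\ref{eq:cond}). It does not require knowing in advance that $(S_1^*,S_2^*)$
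maximizes anything.
\end{remark}

\begin{remark}
The right side of (\ref{eq:sum}) is the tangent plane at $(S_1^*,S_2^*)$ of the
sum-rate outer bound of \cite{SP}. That bound can be sharper at other points,
but the capacity theorem needs only the plane. Stages 1)--3) of Section I reach
the plane by constructing the nonlinear bound, proving that it is concave, and
differentiating it. Lemmas~\ref{lem:affine} and~\ref{lem:compare} give the
plane directly.
\end{remark}

\section{An Equivalent Condition}

The proof of Theorem~\ref{thm:main} is complete. As a by-product, the
factorization (\ref{eq:O}) removes the need to search for $A_i$.

\begin{proposition}\label{prop:lmi}
Let (\ref{eq:KKT}) hold and let $\beta_j>0$. A matrix $A_i$ satisfying
(\ref{eq:cond}) exists if and only if
\begin{equation}
\beta_j\left(H_i^TH_i-F_i^TF_i\right)\preceq2K_i .
\label{eq:lmi}
\end{equation}
Every such $A_i$ satisfies (\ref{eq:markov}).
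\end{proposition}

\begin{IEEEproof}
We drop the subscripts. Suppose that (\ref{eq:cond}) holds. The matrix
$[A\ \ B]$ has orthonormal rows, so (\ref{eq:O}) gives
$\|Hx\|^2\le\|Fx\|^2+\|Cx\|^2$ for every $x$. Hence
$H^TH-F^TF\preceq2O\preceq2K/\beta$. Moreover,
$0\le\frac\beta2\tr(CS^*C^T)\le\tr(KS^*)=0$. Thus $CS^*=0$ and
$(H-AF)S^*=BCS^*=0$, which is (\ref{eq:markov}).

For the other direction we use the matrix case of Douglas's lemma \cite{Doug}:
if $M^TM\preceq N^TN$, then $M=JN$ for some $J$ of operator norm at most one.
(Let $J$ send $Nx$ to $Mx$ and vanish on the orthogonal complement of the range
of $N$.) Put $L=(2K/\beta)^{1/2}$. Then (\ref{eq:lmi}) reads
$H^TH\preceq F^TF+L^2$, so
\[
H=AF+DL\quad\text{with}\quad AA^T+DD^T\preceq\Id .
\]
In particular $AA^T\preceq\Id$ and $DD^T\preceq B^2$, where
$B=(\Id-AA^T)^{1/2}$. A second use of the lemma gives $D^T=JB$ with $J$ of norm
at most one. Now $C=J^TL$ solves (\ref{eq:O}), and
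$2O=LJJ^TL\preceq L^2=2K/\beta$.
\end{IEEEproof}

\section{Examples}

\begin{example}
In a SIMO IC, $H_i=h_i$ and $F_i=f_i$ are column vectors, and $S_i^*$ and $K_i$
are scalars. If $S_i^*>0$, then $K_i=0$ by (\ref{eq:slackS}). Condition
(\ref{eq:lmi}) becomes $\|h_i\|\le\|f_i\|$, which is the condition of
\cite{VJ}.
\end{example}

\begin{example}
Consider the multiple-input single-output Z channel with $H_1=1$, $F_1=0$,
$H_2=[\cos\theta\ \ \sin\theta]$ and $F_2=[\sqrt a\ \ 0]$, where
\begin{equation}
1+(P_1+aP_2)\sin^2\theta\le a\le(1+P_1)\cos^2\theta .
\label{eq:Z}
\end{equation}
Put $b=1+P_1+aP_2$, $S_1^*=P_1$ and $S_2^*=\diag(P_2,0)$. The right inequality
in (\ref{eq:Z}) says that $g_{s1}^*\le g_1^*+g_2^*$. So Lemma~\ref{lem:inner}
achieves a pair with $R_1^*+R_2^*=g_{s1}^*=\frac12\log b$. Conditions
(\ref{eq:KKT}) hold with
\[
\beta_1=1,\quad \alpha_1=\alpha_2=\beta_2=0,\quad
\nu_1=\frac1{2b},\quad \nu_2=\frac a{2b},\quad
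K_1=0,\quad K_2=\diag\Big(0,\frac a{2b}\Big).
\]
Condition (\ref{eq:lmi}) is $H_2^TH_2\preceq\diag(a,a/b)$, that is,
$\cos^2\theta+b\sin^2\theta\le a$. This is the left inequality in
(\ref{eq:Z}). By Remark~\ref{rem:cert}, the sum-rate capacity is
$\frac12\log b$. This recovers the type II case of \cite[Proposition 4]{SP}.
\end{example}

\section{Conclusion}

We have proved the sum-rate and boundary theorems of Shang and Poor by a single
argument. The converse uses Fano's inequality, data processing and the
nonnegativity of relative entropy, followed by one weighted sum. The argument
also shows that their hypothesis amounts to (\ref{eq:lmi}), which is the strong
interference condition $H_i^TH_i\preceq F_i^TF_i$ relaxed by the multiplier of
the constraint $S_i\succeq0$.

\appendix[Proof of Lemma~\ref{lem:inner}]

We use random coding with threshold decoding \cite{Sh}. The capacity region is
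closed, and $g_i$ and $g_{si}$ are continuous. By scaling down slightly first
the rates and then the covariance matrices, we may assume that $\tr(S_i)<P_i$
and that each assumed rate inequality has slack greater than some $\delta>0$.

User $i$ draws $\lfloor e^{nR_i}\rfloor$ codewords with i.i.d.\
$\mathcal N(0,S_i)$ letters, all codewords being independent. We ignore the
power constraint for the moment, and write $p$ for the output densities in this
ensemble. If $R_i=0$, receiver $i$ has nothing to decode. Otherwise it accepts
a message pair $(m_1,m_2)$ if the corresponding codewords satisfy
\[
\frac{p(y_i^n|x_1^n,x_2^n)}{p(y_i^n|x_j^n)}>e^{n(R_i+\delta)}
\quad\text{and}\quad
\frac{p(y_i^n|x_1^n,x_2^n)}{p(y_i^n)}>e^{n(R_1+R_2+\delta)},
\]
and it outputs the index $m_i$ of any accepted pair.

For the transmitted pair, the logarithms of the two ratios are sums of $n$
i.i.d.\ terms with means $g_i$ and $g_{si}$. By the law of large numbers, this
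pair is accepted with probability tending to one. If $m_i$ is wrong and $m_j$
is right, then $x_i^n$ is independent of $(x_j^n,y_i^n)$, so the first ratio
has mean one. If both are wrong, then $(x_1^n,x_2^n)$ is independent of
$y_i^n$, so the second ratio has mean one. By Markov's inequality and the union
bound, the probability of accepting some pair with a wrong $m_i$ is at most
$2e^{-n\delta}$. If $F_j=0$, the first ratio does not depend on $x_j^n$, and
the first test alone suffices.

Finally, let transmitter $i$ send zero in place of any codeword whose energy
exceeds $nP_i$, with the decoders unchanged. Since $\tr(S_i)<P_i$, this affects
the transmitted codeword with vanishing probability. The total error
probability, averaged over the ensemble, therefore tends to zero, and so it
does for some sequence of codebooks.

\end{document}
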